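\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[letterpaper, left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ov}{\overline}

\begin{document}
\title[The Eilenberg-Moore spectral sequence for higher Chow groups]
{The diagonal of the flag variety and the Eilenberg-Moore spectral sequence
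for higher Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a split reductive group $G$ acting on a smooth quasi-projective scheme
over any field, we give a short construction of Krishna's spectral sequence
from the equivariant to the ordinary higher Chow groups. The passage from a
maximal torus to $G$ is made by decomposing the equivariant diagonal of $G/B$.
We obtain this decomposition from the torus case and the definition of the
torsion index, by induction on the degree. The argument needs no Schubert
cells, Weyl group invariants or splitting fields of torsors. Similar reasoning
proves the degeneration of the spectral sequence for projective schemes
without the Bia{\l}ynicki-Birula decomposition.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:Intro}
Edidin and Graham \cite{EG} defined equivariant higher Chow groups by applying
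Bloch's cycle complex \cite{Bloch} to Totaro's algebraic approximations of the
Borel construction \cite{Totaro}. In topology, the cohomology of a space can
be computed from its equivariant cohomology by the spectral sequence of
Eilenberg and Moore \cite{EM}. Krishna \cite{Krishna} found the corresponding
spectral sequence for higher Chow groups. Starting from Krishna's result for
tori, Totaro \cite[Chap.~16]{Totaro-2} obtained the case of split reductive
groups independently. The spectral sequence has since been used, for example,
to compute the motivic cohomology of the classifying spaces of Frobenius
kernels \cite{Primozic}.

The substantial part of the known constructions is the reduction to a maximal
torus, which draws on several theorems about reductive groups and their
torsors. The purpose of this paper is to show that this reduction is a formal
consequence of the torus case itself.

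\subsection{The main results}\label{sect:MR}
Let $k$ be any field. Let $G$ be a (connected) split reductive group over $k$,
with a split maximal torus $T$ and a Borel subgroup $B \supset T$. Put
$F = G/B$ and $N = \dim F$, and let $o \in F(k)$ be the base point. We write
$S(G)$ for the Chow ring of the classifying space of $G$, and regard $\Z$ as an
$S(G)$-module through the augmentation. The {\sl torsion index} $t_G$ of
Grothendieck \cite{Groth} is the order of the cokernel of the characteristic
map
\begin{equation}\label{eqn:char}
S(T)_N \simeq \CH^N_G(F) \to \CH^N(F) \simeq \Z.
\end{equation}

We give new proofs of the following two theorems of \cite{Krishna}. The first
is the main theorem of that paper.

\begin{thm}\label{thm:Main}
For every smooth quasi-projective $k$-scheme $X$ with a $G$-action, there is a
convergent homological spectral sequence
\begin{equation}\label{eqn:SS}
E^2_{p,q} = \Tor^{S(G)}_p(\Z, \CH^*_G(X,q))[t_G^{-1}]
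\Rightarrow \CH^*(X,p+q)[t_G^{-1}].
\end{equation}
Its edge homomorphism
$\CH^*_G(X,q) \otimes_{S(G)} \Z[t_G^{-1}] \to \CH^*(X,q)[t_G^{-1}]$
is induced by the forgetful map.
\end{thm}

\begin{thm}\label{thm:Degn}
Suppose in addition that $X$ is projective, and let $q \ge 0$.
\begin{enumerate}
\item
The graded $S(T)$-modules $\CH^*(X,q) \otimes_{\Z} S(T)$ and $\CH^*_T(X,q)$
are isomorphic.
\item
In \eqref{eqn:SS} we have $E^2_{p,q} = 0$ for $p > 0$, and the edge
homomorphism is an isomorphism.
\end{enumerate}
\end{thm}

\subsection{Relation to earlier work}\label{sect:Earlier}
As in \cite{Krishna} and \cite{Totaro-2}, we deduce Theorem~\ref{thm:Main}
from the torus case and two facts which hold once $t_G$ is inverted: $S(T)$ is
flat over $S(G)$, and
\begin{equation}\label{eqn:BC}
\CH^*_G(X,q) \otimes_{S(G)} S(T) \xrightarrow{\simeq} \CH^*_T(X,q).
\end{equation}
The proof of these facts in \cite[\S~4]{Krishna} uses the identification of
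$S(G)$ with the Weyl group invariants of $S(T)$, Demazure's freeness theorem
\cite{Dem}, the Borel presentation of $\CH^*_T(F)$ and a K\"unneth formula for
$F$. It then applies the theorem of Grothendieck and Totaro on the degrees of
splitting fields of torsors \cite{Groth, Totaro-1}, and ends with a transfer
argument and noetherian induction. Virk \cite{Virk} gives a concise proof of a
motivic form of \eqref{eqn:BC} along the lines of
\cite[Theorem~16.1]{Totaro-2}. It too relies on the Bruhat decomposition, the
surjectivity of the characteristic map in all degrees, the theorem on
splitting fields and an induction over strata.

None of these inputs is used here. We show that the diagonal class in
$\CH^*_G(F \times F)[t_G^{-1}]$ has the form $\sum a_l \times b_l$. This one
identity gives both a dual basis for $S(T)$ over $S(G)$ and a formula for the
inverse of \eqref{eqn:BC}. That such a decomposition exists is known, since it
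follows from the Borel presentation; see \cite{Graham} for formulas in
cohomology, and \cite{HS} for the topological theory with $t_G$ inverted. The
part which appears to be new is its direct proof in
Proposition~\ref{prop:Diag}, and the resulting route to
Theorem~\ref{thm:Main}.

The other ideas are borrowed. Deducing K\"unneth formulas from a decomposition
of the diagonal is a method of Ellingsrud and Str{\o}mme \cite{ES} and, in
equivariant $K$-theory, of Chriss and Ginzburg \cite[\S~5.6]{CG}. For tori we
follow Krishna and Totaro in using the spectral sequence of a normal crossing
divisor, which goes back to Deligne \cite{Deligne}. We include a proof, in
which the divisor lies in the Borel construction itself and one double complex
replaces the iterated homotopy fibers of \cite{Krishna}. Finally, Krishna
proves Theorem~\ref{thm:Degn} by the Bia{\l}ynicki-Birula decomposition. We
use instead a nilpotence argument for equivariant correspondences, of the kind
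applied to flag varieties by Petrov and Semenov \cite[\S~5]{PS}.

\subsection{Outline of the paper}
In \S~\ref{sect:Prelim} we list the foundational results that we use and
record some rules for correspondences. Theorem~\ref{thm:Main} is proved for
tori in \S~\ref{sect:Torus} and in general in \S~\ref{sect:General}.
Theorem~\ref{thm:Degn} is proved in \S~\ref{sect:Proj}.

\section{Equivariant Chow groups and correspondences}\label{sect:Prelim}
\subsection{Notation and foundations}\label{sect:Note}
Let $\mathbf{Sm}^G_k$ be the category of smooth quasi-projective $k$-schemes
with a $G$-action. Since $G$ is connected, it preserves connected components,
so we may and do assume that these schemes are equi-dimensional. By
\cite{Sumihiro} they carry equivariant ample line bundles.

Bloch's complex $\sZ^j(Y,\bullet)$ has in degree $q$ the free abelian group on
the integral closed subschemes of $Y \times \Delta^q$ of codimension $j$ which
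meet all faces properly. Its homology is $\CH^j(Y,q)$, and we omit $q$ when it
is zero. We use the following standard properties \cite{Bloch, Bloch-1}.
\begin{enumerate}
\item
{\sl Localization.} If $Y$ is quasi-projective and $D \subset Y$ is closed of
pure codimension $c$, then
$\sZ^j(Y,\bullet)/\sZ^{j-c}(D,\bullet) \to \sZ^j(Y \setminus D,\bullet)$
is a quasi-isomorphism.
\item
{\sl Homotopy invariance.} Pull-back along a Zariski locally trivial fibration
with affine spaces as fibers is an isomorphism.
\item
{\sl Functoriality.} For smooth quasi-projective schemes there are products,
pull-backs and proper push-forwards, which extend the usual ones for $q = 0$.
They satisfy the projection formula, flat base change and the projective
bundle formula.
\end{enumerate}

\subsection{Equivariant Chow groups}\label{sect:Recall}
We recall the definitions of \cite{EG}. Let $V$ be a representation of $G$,
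and let $U \subset V$ be an invariant open subset which is a $G$-torsor over a
quasi-projective scheme. For $X \in \mathbf{Sm}^G_k$ the quotient
$(X \times U)/G$ is smooth and quasi-projective, and one sets
\[
\CH^j_G(X,q) = \CH^j((X \times U)/G, q)
\quad \text{for } j < {\rm codim}(V \setminus U).
\]
The groups given by two choices $U$ and $U'$ are identified by pulling both
back to $(X \times U \times U')/G$. If there is an equivariant map $U' \to U$,
the pull-back along it is this identification, because its graph is a section
of $U \times U' \to U'$.

The operations and formulas in (3) pass to the equivariant groups. In
particular, $\CH^*_G(X,q) = \bigoplus_{j \ge 0} \CH^j_G(X,q)$ is a graded
module over $S(G) = \CH^*_G(\Spec(k))$. The word {\sl degree} will refer to
$j$. We denote the forgetful map by $x \mapsto \ov{x}$. Thus
$\ov{x} \in \CH^j(X,q)$ is the unique class whose pull-back to $X \times U$
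agrees with that of $x$.

\begin{lem}\label{lem:Morita}
For $X \in \mathbf{Sm}^G_k$, restriction to $T$ followed by pull-back to
$X \times \{o\}$ is an isomorphism
\[
\theta_X : \CH^*_G(X \times F, q) \xrightarrow{\simeq} \CH^*_T(X,q).
\]
\end{lem}
\begin{proof}
The map $\theta_X$ is the pull-back along
$(X \times U)/T \to (X \times U)/B = (X \times F \times U)/G$.
The group $B$ is a successive extension of copies of $\G_a$ and $\G_m$, so its
torsors are Zariski locally trivial. Hence this morphism is a Zariski locally
trivial fibration. Its fiber $B/T$ is an affine space, and homotopy invariance
applies.
\end{proof}

We use $\theta_{\Spec(k)}$ to identify $\CH^*_G(F)$ with $S(T)$. The second map
of \eqref{eqn:char} is the forgetful map. Since $\theta_X$ is a pull-back, we
have
\begin{equation}\label{eqn:theta}
\theta_X((1 \times s)\, y) = s\, \theta_X(y), \qquad
\ov{\theta_X(y)} = \ov{y}|_{X \times \{o\}}
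\end{equation}
for $s \in S(T)$, and $x \mapsto \theta_X(x \times 1)$ is the restriction from
$G$ to $T$.

\subsection{Correspondences}\label{sect:Corr}
Let $X, Y, Z \in \mathbf{Sm}^G_k$, with $Y$ projective of dimension $d$. For
$y \in \CH^j_G(X \times Y, q)$ and $h \in \CH^m_G(Y \times Z)$, put
\[
y * h = p_{13*}(p_{12}^* y \cdot p_{23}^* h) \in \CH^{j+m-d}_G(X \times Z, q),
\]
where the maps are the projections of $X \times Y \times Z$. This pairing is
$S(G)$-bilinear and commutes with the forgetful maps. Let
$\Delta_Y \in \CH^d_G(Y \times Y)$ be the class of the diagonal, and let
$\pi : X \times Y \to X$ be the projection.

\begin{lem}\label{lem:Rules}
For $a \in \CH^*_G(Y)$ and $b \in \CH^*_G(Z)$, the following hold.
\begin{enumerate}
\item
$y * \Delta_Y = y$.
\item
$y * ((1 \times b)\, h) = (1 \times b)(y * h)$.
\item
$y * (a \times b) = \pi_*((1 \times a)\, y) \times b$.
\end{enumerate}
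\end{lem}
\begin{proof}
Let $\delta : X \times Y \to X \times Y \times Y$ be induced by the diagonal of
$Y$. Then $p_{23}^* \Delta_Y = \delta_* 1$, and both $p_{12} \circ \delta$ and
$p_{13} \circ \delta$ are the identity. The projection formula gives
$y * \Delta_Y = p_{13*} \delta_* \delta^* p_{12}^* y = y$. Part (2) is the
projection formula for $p_{13}$. It reduces (3) to the case $b = 1$, which
follows from the base change formula $p_{13*} p_{12}^* z = \pi_* z \times 1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}: split tori}\label{sect:Torus}
In this section the coefficients are integral. Write $T = \G_m^r$ and let it
act on $U = (\A^{n+1} \setminus \{0\})^r$ by scaling the factors. Then
$U/T = (\P^n)^r$. Letting $n$ grow, we get $S(T) = \Z[\xi_1, \dots, \xi_r]$,
where $\xi_i$ is the hyperplane class of the $i$-th factor. Let $K_\bullet$ be
the Koszul complex of $\xi_1, \dots, \xi_r$. It is a resolution of $\Z$ by
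free $S(T)$-modules.

\begin{thm}\label{thm:Torus}
For $X \in \mathbf{Sm}^T_k$, there is a convergent first quadrant spectral
sequence
\[
E^1_{p,q} = K_p \otimes_{S(T)} \CH^*_T(X,q) \Rightarrow \CH^*(X,p+q).
\]
Its differential $d^1$ is the Koszul differential, and its edge homomorphism
$E^1_{0,q} \to \CH^*(X,q)$ is the forgetful map.
\end{thm}
\begin{proof}
We construct the part of degree $j$; the theorem follows by taking the direct
sum over $j \ge 0$. Choose $n > j$ and put $Y = (X \times U)/T$. Let $z_i$ be
the first coordinate on the $i$-th factor of $U$, and let $D_i \subset Y$ be
the divisor $z_i = 0$. Put $D = \bigcup_i D_i$. For
$I \subset \{1, \dots, r\}$ put $D_I = \bigcap_{i \in I} D_i$, so that
$D_\emptyset = Y$. Since $Y \to (\P^n)^r$ is smooth, $D_I$ is smooth of
codimension $|I|$. Form the double complex
\[
C_{p,q} = \bigoplus_{|I| = p} \sZ^{j-p}(D_I, q).
\]
On the summand $I = \{i_1 < \dots < i_p\}$, its horizontal differential is the
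sum over $l$ of $(-1)^{l-1}$ times the push-forward to
$D_{I \setminus \{i_l\}}$. We take the spectral sequence of the filtration by
$p$. It converges because $0 \le p \le r$.

We first find the abutment. The group $\sZ^{j-|I|}(D_I,q)$ is free on those
generators $W$ of $\sZ^j(Y,q)$ which lie in $D_I \times \Delta^q$. So the row
$C_{\bullet,q}$ is a direct sum indexed by the generators $W$. The summand of
$W$ is the augmented chain complex of the simplex with vertex set
$\{i : W \subset D_i \times \Delta^q\}$. It is exact unless this set is empty,
which for irreducible $W$ means that $W \not\subset D \times \Delta^q$. Hence
the first of the maps
\[
{\rm Tot}(C) \to \sZ^j(Y,\bullet)/\sZ^{j-1}(D,\bullet)
\to \sZ^j(Y \setminus D, \bullet)
\]
is a quasi-isomorphism. So is the second, by localization. Let $L \subset U$ be
the affine space $z_1 = \dots = z_r = 1$. The quotient map $X \times U \to Y$
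restricts to an isomorphism $X \times L \simeq Y \setminus D$. By homotopy
invariance, the abutment is $\CH^j(X,p+q)$. The edge homomorphism is the
pull-back along $X \times L \to X \times U \to Y$, so it is the forgetful map.

It remains to find the $E^1$-page. We have $D_I = (X \times U_I)/T$, where
$U_I \subset U$ is obtained by replacing the factors indexed by $I$ with
$\A^n \setminus \{0\}$. As $n > j$, each $U_I$ can be used to define the
equivariant groups of degree at most $j$. By \S~\ref{sect:Recall}, we get
identifications $\CH^m(D_I,q) = \CH^m_T(X,q)$ for $m \le j$, under which the
pull-back along $\iota : D_I \hookrightarrow D_{I \setminus \{i\}}$ is the
identity. The projection formula $\iota_* \iota^* x = \xi_i x$ now shows that
$\iota_*$ is multiplication by $\xi_i$. Thus $E^1_{\bullet,q}$ is the part of
degree $j$ of $K_\bullet \otimes_{S(T)} \CH^*_T(X,q)$, the generators of $K_p$
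being placed in degree $p$.
\end{proof}

In total degree zero we have $E^2_{0,0} = E^\infty_{0,0}$. This recovers a
result of Brion \cite[Corollary~2.3]{Brion}.

\begin{cor}\label{cor:Zero}
For $X \in \mathbf{Sm}^T_k$, the forgetful map $\CH^*_T(X) \to \CH^*(X)$ is
surjective, and its kernel is $\sum_i \xi_i\, \CH^*_T(X)$.
\end{cor}

\section{Proof of Theorem~\ref{thm:Main}: split reductive
groups}\label{sect:General}
Put $R = \Z[t_G^{-1}]$. Throughout this section, all Chow groups are tensored
with $R$, and so are $S(G)$, $S(T)$ and $K_\bullet$.

\subsection{Decomposition of the diagonal}
The next proposition is the only step which uses the torsion index.

\begin{prop}\label{prop:Diag}
Every element of $\CH^*_G(F \times F)$ is a finite sum of classes $a \times b$
with $a, b \in \CH^*_G(F) = S(T)$.
\end{prop}
\begin{proof}
By the definition of $t_G$, there is a class $e \in \CH^N_G(F)$ with
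$\ov{e} = [o]$. The diagonal meets $F \times \{o\}$ transversally in the single
point $(o,o)$. So \eqref{eqn:theta} shows that the forgetful map sends
$\theta_F(\Delta_F - e \times 1)$ to $[o] - [o] = 0$. We apply
Corollary~\ref{cor:Zero} to $F$ and transport the result by $\theta_F^{-1}$.
This gives
\begin{equation}\label{eqn:First}
\Delta_F = e \times 1 + \sum_{i=1}^r (1 \times \xi_i)\, h_i
\quad \text{with } h_i \in \CH^{N-1}_G(F \times F).
\end{equation}

Now let $y \in \CH^m_G(F \times F)$. By \eqref{eqn:First} and
Lemma~\ref{lem:Rules},
\[
y = y * \Delta_F
= \pi_*((1 \times e)\, y) \times 1 + \sum_{i=1}^r (1 \times \xi_i)(y * h_i).
\]
Each $y * h_i$ has degree $m + (N-1) - N = m-1$. Since
$(1 \times \xi_i)(a \times b) = a \times \xi_i b$ and all classes of negative
degree vanish, the proposition follows by induction on $m$.
\end{proof}

\subsection{Comparison with the maximal torus}
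We can now prove the two facts stated in \S~\ref{sect:Earlier}.

\begin{thm}\label{thm:BC}
The $S(G)$-module $S(T)$ is finitely generated and projective. For
$X \in \mathbf{Sm}^G_k$ and $q \ge 0$, the $S(T)$-linear map
\[
\lambda : \CH^*_G(X,q) \otimes_{S(G)} S(T) \to
\CH^*_G(X \times F, q) \simeq \CH^*_T(X,q),
\qquad x \otimes s \mapsto x \times s,
\]
is an isomorphism.
\end{thm}
\begin{proof}
Write $\Delta_F = \sum_l a_l \times b_l$, using Proposition~\ref{prop:Diag}.
For $y \in \CH^*_G(X \times F, q)$, Lemma~\ref{lem:Rules} gives
\begin{equation}\label{eqn:Expand}
y = y * \Delta_F = \sum_l \pi_*((1 \times a_l)\, y) \times b_l.
\end{equation}
Let $\tr : S(T) \to S(G)$ be the push-forward along $F \to \Spec(k)$. It is
$S(G)$-linear. For $X = \Spec(k)$ and $q = 0$, formula \eqref{eqn:Expand} reads
\begin{equation}\label{eqn:Dual}
s = \sum_l \tr(a_l s)\, b_l \quad \text{for all } s \in S(T).
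\end{equation}
So the identity of $S(T)$ factors through a free $S(G)$-module of finite rank.
This proves the first assertion.

For the second, put $\mu(y) = \sum_l \pi_*((1 \times a_l)\, y) \otimes b_l$.
Then $\lambda \circ \mu$ is the identity by \eqref{eqn:Expand}. The projection
formula and base change give $\pi_*(x \times s) = \tr(s)\, x$. Hence, by
\eqref{eqn:Dual},
\[
\mu(\lambda(x \otimes s)) = \sum_l \tr(a_l s)\, x \otimes b_l
= x \otimes \sum_l \tr(a_l s)\, b_l = x \otimes s. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Tensor the spectral sequence of Theorem~\ref{thm:Torus} with $R$. By
Theorem~\ref{thm:BC}, its $E^1$-page consists of the complexes
\[
K_\bullet \otimes_{S(T)} \CH^*_T(X,q) \simeq
K_\bullet \otimes_{S(G)} \CH^*_G(X,q),
\]
and $K_\bullet$ is a resolution of $R$ by projective $S(G)$-modules. Therefore
$E^2_{p,q} = \Tor^{S(G)}_p(R, \CH^*_G(X,q))$. This is the term required in
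\eqref{eqn:SS}, since $\Tor$ commutes with localization. The edge homomorphism
restricts a class from $G$ to $T$ and then applies the forgetful map of $T$.
This composite is the forgetful map of $G$.
\end{proof}

\begin{exm}
Let $G = SL_2$, so that $F = \P^1$ and $S(T) = \Z[\xi]$ with
$\xi = c^G_1(\sO(1))$. Here $t_G = 1$ and $e = \xi$. The diagonal is the zero
scheme of the determinant, which is an invariant section of $\sO(1,1)$. So
\eqref{eqn:First} is $\Delta_F = \xi \times 1 + 1 \times \xi$, and
\eqref{eqn:Dual} is $s = \tr(\xi s) + \tr(s)\, \xi$.
\end{exm}

\begin{remk}
Every prime factor of $t_G$ has to be inverted in Theorem~\ref{thm:Main}.
Indeed, for $X = F$ and $q = 0$, the theorem forces \eqref{eqn:char} to become
surjective. The proof above shows that this special case, together with the
torus case, implies the whole theorem.
\end{remk}

\section{Degeneration in the projective case}\label{sect:Proj}
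We return to integral coefficients. Besides Lemma~\ref{lem:Rules}, we use the
usual associativity $(y * f) * g = y * (f * g)$ for correspondences between
smooth projective schemes. It holds because base change and the projection
formula identify both sides with
$p_{14*}(p_{12}^* y \cdot p_{23}^* f \cdot p_{34}^* g)$.

\begin{proof}[Proof of Theorem~\ref{thm:Degn}]
Let $d = \dim X$, and let $X_0$ be the scheme $X$ with the trivial $T$-action.
By Corollary~\ref{cor:Zero}, the class of the diagonal in $\CH^d(X \times X)$
lifts to classes $f \in \CH^d_T(X_0 \times X)$ and
$g \in \CH^d_T(X \times X_0)$. Taking $\Spec(k)$ as the first factor in
\S~\ref{sect:Corr}, we obtain maps of graded $S(T)$-modules
\begin{align*}
\phi &: \CH^*_T(X_0,q) \to \CH^*_T(X,q), & \phi(y) &= y * f, \\
\psi &: \CH^*_T(X,q) \to \CH^*_T(X_0,q), & \psi(y) &= y * g.
\end{align*}

The forgetful map kills $g * f - \Delta_X$. By Corollary~\ref{cor:Zero} again,
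$g * f = \Delta_X + \sum_i \xi_i h_i$ for some
$h_i \in \CH^{d-1}_T(X \times X)$. Thus $\phi \circ \psi = 1 + \nu$, where
$\nu(y) = \sum_i \xi_i\, (y * h_i)$. Put $M = \CH^*_T(X,q)$ and
$J = (\xi_1, \dots, \xi_r)$. The map $\nu$ is $S(T)$-linear, preserves degrees
and takes $M$ into $JM$. Since $J^{j+1} M$ is zero in degree $j$, the map
$\nu^{j+1}$ vanishes in degree $j$. Hence $\phi \circ \psi$ is invertible. The
same argument on $X_0 \times X_0$ shows that $\psi \circ \phi$ is invertible.
So $\phi$ is an isomorphism.

With $U$ as in \S~\ref{sect:Torus}, we have
$(X_0 \times U)/T = X \times (\P^n)^r$. The projective bundle formula then
gives $\CH^*_T(X_0,q) \simeq \CH^*(X,q) \otimes_{\Z} S(T)$. This proves (1).

By (1), the complex $E^1_{\bullet,q}$ of Theorem~\ref{thm:Torus} is isomorphic
to $K_\bullet \otimes_{\Z} \CH^*(X,q)$. As $K_\bullet$ is a resolution of $\Z$
by free abelian groups, we get
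$E^2_{p,q} \simeq \Tor^{\Z}_p(\Z, \CH^*(X,q)) = 0$ for $p > 0$. The spectral
sequence \eqref{eqn:SS} was obtained from this one by inverting $t_G$. It is
therefore concentrated in the column $p = 0$, which proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bloch} S. Bloch, {\sl Algebraic cycles and higher $K$-theory},
Adv. Math. {\bf 61} (1986), 267--304.

\bibitem{Bloch-1} S. Bloch, {\sl The moving lemma for higher Chow groups},
J. Algebraic Geom. {\bf 3} (1994), 537--568.

\bibitem{Brion} M. Brion, {\sl Equivariant Chow groups for torus actions},
Transform. Groups {\bf 2} (1997), 225--267.

\bibitem{CG} N. Chriss, V. Ginzburg, {\sl Representation Theory and Complex
Geometry}, Birkh\"auser, Boston, 1997.

\bibitem{Deligne} P. Deligne, {\sl Th\'eorie de Hodge II},
Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem{Dem} M. Demazure, {\sl Invariants sym\'etriques entiers des groupes de
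Weyl et torsion}, Invent. Math. {\bf 21} (1973), 287--301.

\bibitem{EG} D. Edidin, W. Graham, {\sl Equivariant intersection theory},
Invent. Math. {\bf 131} (1998), 595--634.

\bibitem{EM} S. Eilenberg, J. C. Moore, {\sl Homology and fibrations I},
Comment. Math. Helv. {\bf 40} (1966), 199--236.

\bibitem{ES} G. Ellingsrud, S. A. Str{\o}mme, {\sl Towards the Chow ring of the
Hilbert scheme of $\P^2$}, J. Reine Angew. Math. {\bf 441} (1993), 33--44.

\bibitem{Graham} W. Graham, {\sl The class of the diagonal in flag bundles},
J. Differential Geom. {\bf 45} (1997), 471--487.

\bibitem{Groth} A. Grothendieck, {\sl Torsion homologique et sections
rationnelles}, in: Anneaux de Chow et applications, S\'eminaire C. Chevalley,
1958, Expos\'e 5.

\bibitem{HS} T. Holm, R. Sjamaar, {\sl Torsion and abelianization in
equivariant cohomology}, Transform. Groups {\bf 13} (2008), 585--615.

\bibitem{Krishna} A. Krishna, {\sl Equivariant $K$-theory and higher Chow
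groups of schemes}, arXiv:0906.3109.

\bibitem{PS} V. Petrov, N. Semenov, {\sl Rost motives, affine varieties, and
classifying spaces}, arXiv:1506.07788.

\bibitem{Primozic} E. Primozic, {\sl Motivic cohomology and infinitesimal group
schemes}, arXiv:2012.08068.

\bibitem{Sumihiro} H. Sumihiro, {\sl Equivariant completion II},
J. Math. Kyoto Univ. {\bf 15} (1975), 573--605.

\bibitem{Totaro} B. Totaro, {\sl The Chow ring of a classifying space},
Proc. Sympos. Pure Math. {\bf 67}, Amer. Math. Soc., 1999, 249--281.

\bibitem{Totaro-1} B. Totaro, {\sl The torsion index of the spin groups},
Duke Math. J. {\bf 129} (2005), 249--290.

\bibitem{Totaro-2} B. Totaro, {\sl Group Cohomology and Algebraic Cycles},
Cambridge Tracts in Math. {\bf 204}, Cambridge Univ. Press, 2014.

\bibitem{Virk} R. Virk, {\sl Motivic splitting principle}, arXiv:1609.00721.

\end{thebibliography}

\end{document}
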